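# Which Patterns Are Tractable? A Dichotomy and Its Limits for Conjunctive Queries over Words

Claude

*Autonomous unpublished manuscript*

## Abstract

A pattern is a word of terminals and variables. Patterns form the atoms of conjunctive queries in FC, a logic for information extraction, and deciding whether a pattern matches a word is NP-complete. We ask which classes of patterns can be matched efficiently.

Our first result answers this for *hereditary* classes, which are closed under changing terminals and deleting variable occurrences. Unless FPT = W[1], a recursively enumerable hereditary class can be matched in polynomial time if and only if it has bounded treewidth.

We then show that no criterion of this kind exists for arbitrary classes. Every computable width measure on binary erasing patterns is either bounded on a W[1]-hard class or unbounded on a polynomial-time class. Hence, conjunctive queries over words have no analogue of Grohe's theorem for relational queries, even if they consist of a single atom.

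Finally, we show that regular constraints make disjunction redundant: every existential positive FC[REG]-formula can be converted in polynomial time into a single conjunctive query.

## 1 Introduction

Many queries over text ask that the same factor appears in several places. The simplest such queries are *patterns*. For example, $x\,\mathtt a\,y\,x$ matches $\mathtt{bbacbb}$ by substituting $\mathtt{bb}$ for $x$ and $\mathtt c$ for $y$. Matching is NP-complete [1, 7], so it is natural to look for restrictions that make it tractable.

For relational conjunctive queries of bounded arity, the corresponding search is complete. Grohe [16] showed that, unless FPT = W[1], a recursively enumerable class of Boolean queries is tractable exactly if one computable number is bounded on it, namely the treewidth of the core. This paper determines how far such a classification is possible over words.

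### 1.1 Background

**Patterns.** Reidenbach and Schmid [23] proved that patterns of bounded treewidth can be matched in polynomial time. This explains almost all known tractable classes, including regular and non-cross patterns, bounded scope coincidence degree, and bounded locality [5]. See [20] for a survey. Certain repetitive patterns are tractable despite unbounded treewidth [6].

**Conjunctive Queries.** Freydenberger and Peterfreund [12] introduced FC, a logic of word equations over the factors of an input word. With regular constraints, its existential positive fragment corresponds to the core spanners of Fagin et al. [8]. They asked whether all tractability criteria for patterns can be explained by FC-formulas of bounded width.

Thompson [25] studied the conjunctive fragments FC-CQ and FC[REG]-CQ, and obtained tractable classes by decomposing patterns into acyclic queries. His thesis leaves open exactly which patterns and FC-CQs are tractable. It also conjectures that unions of FC[REG]-CQs are more expressive than single FC[REG]-CQs.

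### 1.2 Contributions of This Paper

**Section 3.** We prove the converse of the theorem of Reidenbach and Schmid for all recursively enumerable hereditary classes (Theorem 3.1). It holds for erasing and non-erasing matching over every alphabet with at least two letters. For these classes, it also answers the question from [12] positively.

**Section 4.** We prove that, unless FPT = W[1], no computable width measure characterises the tractable classes of erasing patterns (Theorem 4.1). The same follows for FC-CQ and FC[REG]-CQ.

**Section 5.** We refute the conjecture on unions (Theorem 5.1).

### 1.3 Related Literature

**Lower Bounds.** Fernau and Schmid [9] and Fernau, Schmid, and Villanger [10] classified matching under numerical restrictions, and showed that it is W[1]-hard for the class of all patterns. Those reductions can choose their patterns. Ours has to find a hard pattern inside an arbitrary pattern of large treewidth. Using the excluded grid theorem for such a purpose goes back to Grohe, Schwentick, and Segoufin [17].

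**Simulating Union.** Selecting one of several subpatterns through a product of variables is an idea of Jiang, Salomaa, Salomaa, and Yu [18]. It is combined with descriptions of invalid computations in [13, 18, 25, 26], and Sections 4 and 5 build on this. Those undecidability proofs for patterns only need to control words of a prescribed form. As we need an algorithm for all inputs, we add a parity argument that controls every word. Disjunction can be eliminated from unrestricted word equations [19], but that construction uses words that are too long to be available in FC.

## 2 Preliminaries

Let $[n]:=\{1,\dots,n\}$. Let $\Sigma\supseteq\{\mathtt 0,\mathtt 1\}$ be a finite alphabet of terminals, and let $\Xi$ be an infinite set of variables.

**Patterns.** A pattern is a word $\alpha\in(\Sigma\cup\Xi)^*$. A substitution is a morphism $\sigma\colon(\Sigma\cup\Xi)^*\to\Sigma^*$ that fixes the terminals. The *erasing* language $\mathcal L(\alpha)$ consists of all words $\sigma(\alpha)$. In the *non-erasing* language $\mathcal L_{\mathsf{NE}}(\alpha)$, no variable may be mapped to the empty word $\varepsilon$.

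The *shape* of $\alpha$ is obtained by deleting its terminals. A *scattered subword* is obtained by deleting any positions.

**Definition 2.1.** A class $\mathcal C$ of patterns is *hereditary* if, for every $\alpha\in\mathcal C$, it contains all patterns whose shape is a scattered subword of the shape of $\alpha$.

Bounding the number of repeated variables, the scope coincidence degree, or the locality gives a hereditary class. So does forbidding any set of scattered subwords in the shape.

**Treewidth.** Let $\alpha$ have the shape $x_1\cdots x_m$, where the $x_i$ need not be distinct. The vertices of the *occurrence graph* $G_\alpha$ are the positions $1,\dots,m$ and the variables of $\alpha$. Its edges are all $\{i,i+1\}$ and all $\{i,x_i\}$. Let $\mathsf{tw}(\alpha)$ be its treewidth.

Deleting one position of the shape yields a minor of $G_\alpha$, and lowers the treewidth by at most one.

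The *standard graph* of [20, 23] has no variable vertices. Instead, it joins consecutive occurrences of each variable. The choice does not matter for our classification.

**Lemma 2.2.** *A class has occurrence graphs of bounded treewidth if and only if it has standard graphs of bounded treewidth.*

*Proof.* Terminals only subdivide and extend the path in the standard graph $H_\alpha$, so we ignore them. Given a tree decomposition of $H_\alpha$, add $x_i$ to every bag that contains $i$. This gives a tree decomposition of $G_\alpha$ with bags of at most twice the size.

For the converse, call $S$ a *balanced separator* for a vertex set $X$ if each component that remains after deleting $S$ contains at most half of $X$. Treewidth $k$ guarantees balanced separators of size at most $k+1$. If all sets have balanced separators of size at most $s$, then the treewidth is $O(s)$ (see [4]).

Let $S$ be such a separator in $G_\alpha$ for a set $X$ of positions. The positions in $S$ split the other positions into at most $k+2$ intervals. Replace each variable in $S$ by its last occurrence in each interval, and call the result $S'$. The ends of each edge of $H_\alpha-S'$ are connected in $G_\alpha-S$. Hence, $S'$ is a balanced separator for $X$ in $H_\alpha$, and it has size $O(k^2)$. ∎

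**Complexity.** The problem $\mathsf{Match}(\mathcal C)$ receives a word $w$ and a pattern $\alpha$ that is promised to be in $\mathcal C$, and asks whether $w\in\mathcal L(\alpha)$. The parameter is $|\alpha|$.

The problem $k$-Clique is W[1]-hard. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)n^{o(k)}$ for any computable $f$ [3].

For a graph $\Gamma$, an instance of $\mathsf{CSP}(\Gamma)$ consists of a domain $[n]$ and, for each edge, a set of allowed pairs of values for its ends. It is *solvable* if the vertices can be given values that are allowed on every edge. The following is the usual grid tiling reduction (see [4]).

**Lemma 2.3.** *For every $k\ge2$, one can compute a planar graph $\Gamma_k$ with $O(k^2)$ edges and all degrees 2 or 3, such that $k$-Clique on $n$-vertex graphs reduces to $\mathsf{CSP}(\Gamma_k)$ with domain size $n^2$, in time polynomial in $k$ and $n$.*

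*Proof.* Vertex $(i,j)$ of the $k\times k$ grid holds a pair $(a,b)$ of input vertices, which must be equal if $i=j$ and adjacent otherwise. Neighbours in a row agree on $a$, and neighbours in a column agree on $b$. Split each vertex of degree 4 into two adjacent vertices of degree 3 that must have the same value. ∎

## 3 Hereditary Classes

This section proves the following dichotomy.

**Theorem 3.1.** *Let $\mathcal C$ be a recursively enumerable hereditary class of patterns.*

1. *If $\mathcal C$ has bounded treewidth, then $\mathsf{Match}(\mathcal C)$ can be solved in polynomial time.*
2. *Otherwise, $\mathsf{Match}(\mathcal C)$ is W[1]-hard. Under ETH, it cannot be solved in time $f(\alpha)|w|^{O(\mathsf{tw}(\alpha)^\delta)}$ for any computable $f$, where $\delta>0$ is an absolute constant.*

*The same holds for non-erasing matching.*

The first part is due to Reidenbach and Schmid [23]. For the second, we define a family of hard patterns, and then show that they are unavoidable.

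### 3.1 Networks

**Definition 3.2.** Let $\Gamma$ be a graph with all degrees 2 or 3. A terminal-free pattern is a *$\Gamma$-network* if it is a concatenation, in any order, of the following blocks.

1. For each edge $f=\{u,v\}$, there is a *table block* $y_f\,p\,p'\,y'_f$. The *guards* $y_f$ and $y'_f$ each occur only once in the whole pattern. The variables $p,p'$ are the *ports* $p_{f,u},p_{f,v}$ in some order. All ports are distinct.
2. For each vertex $v$, there is a collection of *sum blocks*, each consisting of two or three distinct variables. Joining these blocks to their variables gives a tree $T_v$ whose leaves are exactly the ports $p_{f,v}$. Different trees share no variables.

**Example 3.3.** For a triangle, the following is a network:
$$y_1p_1q_2y_1'\cdot y_2p_2q_3y_2'\cdot y_3p_3q_1y_3'\cdot p_1q_1\cdot p_2q_2\cdot p_3q_3.$$
Likewise, every $\Gamma$ as above has a network in which the ports of each vertex form a single sum block.

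**Lemma 3.4.** *Given a $\Gamma$-network $\nu$, one can compute a pattern $\alpha$ with shape $\nu$ whose only terminal is $\mathtt 1$. Given also an instance $I$ of $\mathsf{CSP}(\Gamma)$, one can compute in polynomial time a word $w_I$ such that*
$$I\text{ is solvable}\iff w_I\in\mathcal L(\alpha)\iff w_I\in\mathcal L_{\mathsf{NE}}(\alpha).$$
*The word $w_I$ is binary, begins with $\mathtt 0$, and does not contain $\mathtt 1^4$.*

*Proof.* Let $I$ have the domain $[n]$, and let $N:=n^2+n+1$. We read each sum block as the equation stating that the lengths of its variables add up to $N$.

Each $T_v$ has at most one node of degree 3. Call this node the *centre*. If there is none, let any variable of $T_v$ be the centre. For $d\in[n]$, we define a solution $x\mapsto\ell_x(d)$ of the equations of $T_v$:

- If the centre is a variable, it gets the length $d$.
- If the centre is a block, its variables get the lengths $d$, $nd$, and $N-(n+1)d$.

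The blocks with two variables determine all other lengths. All lengths lie in $[N-1]$.

*Claim.* If a solution of the equations of $T_v$ gives each port $p$ a length $\ell_p(d_p)$ with $d_p\in[n]$, then all $d_p$ are equal.

*Proof of Claim.* Follow the equations from the ports to the centre. If the centre is a variable, then its length equals every $d_p$. Otherwise, we obtain $d_1+nd_2=(n+1)d_3$, that is, $d_1-d_3=n(d_3-d_2)$. As $|d_1-d_3|<n$, both sides are zero. ■ *(Claim)*

We now define one piece of $\alpha$ and one piece of $w_I$ for each block. A sum block stays unchanged, and its word is $\mathtt 0^N$. A table block $y\,p\,p'\,y'$ becomes $y\,\mathtt{11}\,p\,\mathtt 1\,p'\,\mathtt{11}\,y'$, and its word is
$$\mathtt 0\cdot\prod_{(d,d')\text{ allowed}}\Bigl(\mathtt{11}\,\mathtt 0^{\ell_p(d)}\,\mathtt 1\,\mathtt 0^{\ell_{p'}(d')}\Bigr)\cdot\mathtt{110}.$$
In both $\alpha$ and $w_I$, consecutive pieces are separated by $\mathtt{111}$. Note that $|w_I|=O(|\nu|n^4)$.

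**Correctness.** Given a solution $d$ of $I$, map each variable $x$ of $T_v$ to $\mathtt 0^{\ell_x(d(v))}$. The guards absorb the parts of each table before and after the required entry. This is a non-erasing match.

Conversely, let $\sigma(\alpha)=w_I$. The only occurrences of $\mathtt{111}$ in $w_I$ are the separators, so each piece of $\alpha$ is mapped to its own piece of $w_I$. Hence, all variables of the trees are mapped into $\mathtt 0^*$, and their lengths satisfy the equations. A factor of the form $\mathtt{11}\,\mathtt 0^s\,\mathtt 1\,\mathtt 0^t\,\mathtt{11}$ of a table is one of its entries. Thus, the ports of each edge encode an allowed pair. By the claim, all ports of a vertex encode the same value, and these values solve $I$. ∎

### 3.2 Finding a Network

A subdivision of $\Gamma$ in the occurrence graph provides trees, but no guards. To obtain a guard, we must delete all other occurrences of a variable, which damages the graph in places that we cannot choose. We therefore look for a redundant version of $\Gamma$.

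We use the polynomial excluded grid theorem [2, 24] in the following form. There is a constant $c_0$ such that every graph of treewidth at least $h^{c_0}$ contains a subdivision of every planar graph with $h\geq 2$ vertices and maximum degree at most 3.

**Lemma 3.5.** *There is a constant $c\in\mathbb N$ such that the following holds. Let $\Gamma$ be a planar graph with $e$ edges and all degrees 2 or 3. Every terminal-free pattern of treewidth at least $e^c$ has a scattered subword that is a $\Gamma$-network.*

*Proof.* Let $\alpha=x_1\cdots x_m$ be the pattern. Let $r:=4e+1$ and $q:=24e+5$.

**Step 1: The redundant graph.** We define a graph $U$ that consists of:

- $r$ cycles for each vertex $v$, called its *rings*;
- $q$ cycles for each edge $f$, called its *candidates*;
- for each candidate $C$ of $f$ and each $v\in f$, a set of $r$ paths, called *spokes*, that start on $C$ and meet all rings of $v$.

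All rings and candidates are pairwise disjoint, and so are all spokes. A spoke meets the candidates only in its first vertex, and meets no ring of another vertex.

To draw $U$, take a plane drawing of $\Gamma$ and place the rings concentrically around the vertices. Replace each edge by $q$ parallel curves, with a candidate in the middle of each. Replace each half of such a curve by $r$ parallel spokes that end on the innermost ring. Where a spoke crosses a ring, let the two share an edge. Finally, subdivide every edge once.

Then $U$ is planar, has maximum degree 3, and has $O(eqr^2)=O(e^4)$ vertices. For a suitable $c$, the graph $G_\alpha$ thus contains a subdivision $W$ of $U$. From now on, rings, candidates, and spokes refer to $W$.

For a candidate $C$, let $N(C)$ consist of the vertices of $C$ and their neighbours in $W$. These sets are pairwise disjoint. Moreover, $N(C)$ meets no ring and no spoke of another candidate.

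**Step 2: Choosing the guards.** Call a position $i$ *live* if $\{i,x_i\}$ is an edge of $W$. Each variable has at most three live positions. As the positions alone only span a path, every candidate $C$ contains an edge $\{i_C,x_{i_C}\}$. We define:

- $a_C$ is the last live position before $i_C$ whose variable is not in $N(C)$;
- $b_C$ is the first live position after $i_C$ whose variable is not in $N(C)\cup\{x_{a_C}\}$.

Call $C$ *usable* if both positions exist. In this case, its guards are $x_{a_C}$ and $x_{b_C}$. Let $Y_C$ consist of these guards and the variables in $N(C)$. Every live position in the interval $[a_C,b_C]$ has its variable in $Y_C$.

The live position that follows $a_C$ has its variable in $N(C)$. So does one of the three live positions that precede $b_C$, because $x_{a_C}$ has at most two live positions besides $a_C$. As the sets $N(C)$ are disjoint, a position serves as $a_C$ for at most one candidate, and as $b_C$ for at most three. The same argument at the two ends of the pattern shows that at most four candidates are not usable.

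Hence, each variable is a guard of at most 12 candidates, and lies in at most 13 sets $Y_C$. Say that two usable candidates $C\neq C'$ *conflict* if $Y_C\cap Y_{C'}\ne\emptyset$. Any common variable is a guard of one of them, so there are at most $24eq$ conflicting pairs.

Choose one candidate $C_f$ for every edge $f$, uniformly and independently. The expected number of unusable choices and conflicting pairs is at most
$$\frac4q+\frac{24eq}{q^2}<1.$$
We fix a choice with neither, and write $a_f,i_f,b_f$ for the positions of $C_f$.

The intervals $[a_f,b_f]$ are pairwise disjoint. Otherwise, one would contain an endpoint of another, which is live and so causes a conflict.

**Step 3: Routing around the damage.** Let $Z$ consist of all $a_f$, $b_f$, $x_{a_f}$, and $x_{b_f}$. Then $|Z|\le4e$. No chosen guard lies in any $N(C_g)$, and $a_f$ and $b_f$ are adjacent in $W$ to their guards. Thus, the chosen candidates avoid $Z$.

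Let $J_f$ be the set of positions strictly between $a_f$ and $b_f$. By the choice of $a_f$ and $b_f$:

> $(\ast)$ Every edge of $W-Z$ with exactly one end in $J_f$ has the form $\{j,x_j\}$ with $j\in J_f$ and $x_j\in N(C_f)$.

Since $r>|Z|$, each vertex $v$ has a ring $R_v$ that avoids $Z$. Likewise, for $f=\{u,v\}$, the candidate $C_f$ has spokes towards $u$ and towards $v$ that avoid $Z$. Cut these spokes where they first meet $R_u$ and $R_v$, and connect them by an arc of $C_f$ that contains $i_f$. This gives a path $Q_f$ from $R_u$ to $R_v$ in $W-Z$. The paths $Q_f$ are pairwise disjoint, and meet the chosen rings only in their ends.

No ring $R_v$ meets $J_f$: it is not contained in $J_f$, as it is a cycle, and by $(\ast)$ it cannot enter $J_f$, as it avoids $N(C_f)$. For $g\ne f$, the path $Q_g$ starts outside $J_f$ and avoids $N(C_f)$. So it does not meet $J_f$ either.

Let $j_{f,u}$ and $j_{f,v}$ be the first and the last vertex of $Q_f$ in $J_f$. By $(\ast)$, the vertex before $j_{f,u}$ is its variable, which we call $p_{f,u}$. The vertex after $j_{f,v}$ is its variable, which we call $p_{f,v}$. Both lie in $N(C_f)$. They are distinct because $Q_f$ is a path, and hence $j_{f,u}\neq j_{f,v}$.

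For each $v$, take the two or three segments of the paths $Q_f$ that lead from $R_v$ to $j_{f,v}$. Connect them by a minimal subpath of $R_v$. The result is a tree $S_v$ whose leaves are exactly the positions $j_{f,v}$. These trees are pairwise disjoint, avoid $Z$, and meet the sets $J_f$ only in their leaves.

**Step 4: Reading off the network.** Keep the positions $a_f$ and $b_f$, and every position $i$ for which $\{i,x_i\}$ is an edge of some $S_v$. Delete all others.

In $[a_f,b_f]$, exactly $a_f$, $j_{f,u}$, $j_{f,v}$, and $b_f$ remain. The guards are pairwise distinct and lie on no tree, so each now occurs once. These four positions form the table block of $f$.

Next, remove the leaves of $S_v$. The variables $p_{f,v}$ do not lie on $R_v$, so they have degree 2 in $S_v$ and become the new leaves. The remaining positions of $S_v$, together with its edges of the form $\{i,i+1\}$, fall into maximal runs of consecutive positions. Contracting each run gives a tree $T_v$ whose leaves are still the variables $p_{f,v}$.

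Each run has degree 2 or 3 in $T_v$, so its kept positions carry two or three distinct variables. All runs are pairwise disjoint intervals, and they are disjoint from every $[a_f,b_f]$. The kept positions of each run therefore form a factor of the scattered subword. These factors are the sum blocks. ∎

### 3.3 Proof of Theorem 3.1

For the first part, assign an interval of $w$ to each position, and a factor of $w$ to each variable. The edge $\{i,x_i\}$ demands that the interval has the right content. The edge $\{i,i+1\}$ demands that exactly the right terminals lie between the two intervals. The conditions at the ends of $w$, and non-emptiness, are unary. This is a binary constraint problem on $G_\alpha$ with domain size $O(|w|^2)$, which is solvable in polynomial time for bounded treewidth [11].

For the second part, consider an instance of $k$-Clique. Let $t:=e^c$, where $e$ is the number of edges of $\Gamma_k$. Enumerate $\mathcal C$ until a pattern of treewidth at least $t$ appears, and delete positions of its shape until the treewidth is exactly $t$. By Lemma 3.5, exhaustive search finds a $\Gamma_k$-network among its scattered subwords.

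The pattern $\alpha$ that Lemma 3.4 builds from this network belongs to $\mathcal C$, because $\mathcal C$ is hereditary. It depends only on $k$. Thus, Lemmas 2.3 and 3.4 give a parameterised reduction from $k$-Clique, with $|w|=O(|\alpha|n^8)$.

Finally, $\mathsf{tw}(\alpha)\le t\le k^{c'}$ for an absolute constant $c'$. For $\delta:=1/(2c')$, an algorithm with the stated running time would solve $k$-Clique in time $f'(k)n^{O(\sqrt k)}$ for a computable $f'$, contradicting ETH. ∎

**Corollary 3.6.** *Assume FPT ≠ W[1]. For a recursively enumerable hereditary class $\mathcal C$, the following are equivalent:*

1. *$\mathsf{Match}(\mathcal C)$ is solvable in polynomial time.*
2. *$\mathsf{Match}(\mathcal C)$ is fixed-parameter tractable.*
3. *$\mathcal C$ has bounded treewidth.*
4. *The patterns of $\mathcal C$ can be computably translated into equivalent FC-sentences of bounded width.*

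Here, the width of a formula is the largest number of free variables of a subformula.

*Proof.* Theorem 3.1 gives the equivalence of the first three statements. By [12], standard graphs of bounded treewidth yield formulas of bounded width, and such formulas can be evaluated in polynomial time. With Lemma 2.2, statement 3 implies 4, and 4 implies 2. ∎

## 4 Arbitrary Classes

One might hope to cover non-hereditary classes with a finer measure than treewidth, as cores do for relational queries. We now rule this out. Throughout this section, $\Sigma=\{\mathtt 0,\mathtt 1\}$ and matching is erasing.

**Theorem 4.1.** *For every computable function $\mu$ from patterns to $\mathbb N$, there is a decidable class $\mathcal C$ of patterns for which one of the following holds:*

1. *$\mu$ is bounded on $\mathcal C$, and $\mathsf{Match}(\mathcal C)$ is W[1]-hard.*
2. *$\mu$ is unbounded on $\mathcal C$, and $\mathsf{Match}(\mathcal C)$ is solvable in polynomial time.*

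The proof builds a pattern that is easy if a given machine runs forever, and that encodes $k$-Clique if the machine halts.

A word is *aligned* if any two occurrences of $\mathtt 0$ in it have even distance. A pattern $\eta$ *occurs in* $w$ if some factor of $w$ belongs to $\mathcal L(\eta)$. A *$\mathtt 1$-pattern* is a pattern without the terminal $\mathtt 0$.

**Lemma 4.2.** *Let $w$ be an aligned word in which neither $\mathtt 1^5$ nor $(\mathtt{111}y)^{13}$ occurs. If $s^{14}$ is a factor of $w$, then $s\in(\mathtt{01})^*\cup(\mathtt{10})^*$.*

*Proof.* Let $s\ne\varepsilon$. Then $s$ contains $\mathtt 0$. If $\mathtt{111}$ were a factor of $s^{14}$, then a cyclic shift of $s$ would begin with $\mathtt{111}$, and its 13th power would be a factor of $w$. As $w$ is aligned, consecutive zeros of $s^{14}$ are therefore separated by exactly one $\mathtt 1$. ∎

### 4.1 Describing Runs with One Terminal

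We use deterministic two-counter machines [22] that start with empty counters. We assume that the states are $2,\dots,h$, where $2$ is the initial state and $h$ is the only halting state. We also assume that a machine takes at least two steps, and empties its counters before it halts.

A configuration with state $q$ and counters $a,b$ is represented by the vector $(1,q,a+2,b+2)$. For positive integers $n_1,\dots,n_r$, let
$$\mathsf{enc}(n_1,\dots,n_r):=\mathtt{111}\prod_{t=1}^r\bigl((\mathtt{01})^{n_t}\,\mathtt{11}\bigr).$$
Thus, the $n_t$ count the zeros between consecutive occurrences of $\mathtt{111}$.

**Lemma 4.3.** *Given a machine $M$, one can compute a* run pattern *$\eta_0$ and* error patterns *$\eta_1,\dots,\eta_m$, one of which is $\mathtt 1^5$. All are $\mathtt 1$-patterns that contain $\mathtt{111}$ and have at most nine variables. Furthermore:*

1. *If $M$ does not halt, then an error pattern occurs in every aligned word in which $\eta_0$ occurs.*
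2. *If $M$ halts, then one can compute an aligned word $V\in\mathtt{1110}\,\Sigma^*\mathtt 0$ in which $\eta_0$ occurs, but no error pattern does.*

*Proof.* The first two error patterns are $\mathtt 1^5$ and $(\mathtt{111}y)^{13}$.

**Step errors.** Let $B$ be the set of vectors $(n_1,\dots,n_8)$ of positive integers such that:

- $n_1\ge14$, both $n_3$ and $n_4$ are at least $2n_1$, and $n_2=qn_1$ for a state $q\neq h$;
- $(n_5,n_6,n_7,n_8)\ne(n_1,\ q'n_1,\ n_3+\Delta n_1,\ n_4+\Delta'n_1)$.

Here, $q'$ is the next state, and $\Delta,\Delta'\in\{-1,0,1\}$ are the counter changes of $M$ in state $q$. For this purpose, the first counter is zero if $n_3=2n_1$, and the second is zero if $n_4=2n_1$.

The set $B$ is a finite union of sets $B'$ that are each defined by $n_1\ge14$ and a conjunction of homogeneous linear equations and strict inequalities. Each $B'$ is closed under addition.

Every Presburger definable subset of $\mathbb N^8$ is effectively a finite union of sets $v+\mathbb Ng_1+\dots+\mathbb Ng_j$ with linearly independent $g_i\in\mathbb N^8$ [14, 15]. We apply this to each $B'$, and note that $j\le8$. By splitting the coefficients modulo 14, we may assume that every $g_i$ has an entry of size at least 14. As $v\in B'$, all its entries are positive and $v_1\ge14$.

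For each of these sets, we add the error pattern
$$\mathtt{111}\prod_{t=1}^8\bigl((y_0\mathtt 1)^{v_t}\,y_1^{g_{1,t}}\cdots y_j^{g_{j,t}}\,\mathtt{11}\bigr).\tag{1}$$
Mapping $y_0$ to $\mathtt 0$ and the other $y_i$ to powers of $\mathtt{01}$ shows that $\mathsf{enc}(\vec n)$ matches an error pattern for every $\vec n\in B$.

**The run pattern.** For a vector $\vec c$ with four entries, let $\pi(\vec c):=\mathtt{111}\prod_{t=1}^4\bigl((y_0\mathtt 1)^{14c_t}\,\mathtt{11}\bigr)$. We define
$$\eta_0:=\pi(1,2,2,2)\cdot y\cdot\pi(1,h,2,2).$$

**Case 1: $M$ does not halt.** Assume that $w=\sigma(\eta_0)$ is aligned and that no error pattern occurs in it. By Lemma 4.2, $\sigma(y_0\mathtt 1)=(\mathtt{01})^d$ for some $d\ge1$. Let $s:=14d$.

Consecutive zeros of $w$ are separated by $\mathtt 1$ or $\mathtt{111}$. Hence, $w=\mathsf{enc}(n_1,\dots,n_r)$ for a sequence that begins with $s\cdot(1,2,2,2)$ and ends with $s\cdot(1,h,2,2)$.

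No eight consecutive entries form a vector of $B$. By induction, each complete group $(n_{4i+1},\dots,n_{4i+4})$ is $s$ times the vector of the configuration after $i$ steps. The entry $n_{r-3}=s$ lies in a complete group, and only the first entry of such a group equals $s$. So the last four entries form a group, and $M$ reaches $h$. This is a contradiction.

**Case 2: $M$ halts.** Concatenate the vectors of its configurations, multiply all entries by 14, and call the result $\vec n$. Let $V:=\mathsf{enc}(\vec n)\,\mathtt 0$. This word is aligned, $\eta_0$ occurs in it, and $\mathtt 1^5$ does not.

If $(\mathtt{111}y)^{13}$ occurred in $V$, then $\vec n$ would contain twelve consecutive copies of a sequence of some length $p\ge1$. A segment of length $8p$ would then appear twice at distance $4p$. This segment contains a complete configuration, which would thus repeat. That is impossible in a halting run.

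Now assume that a pattern (1) occurs in $V$ under a substitution $\sigma$. Lemma 4.2 applies to $\sigma(y_0\mathtt 1)$ and to each $\sigma(y_i)$ with $i\geq1$. In particular, $\sigma(y_0\mathtt 1)=(\mathtt{01})^d$ with $d\ge1$. No other $\sigma(y_i)$ lies in $(\mathtt{10})^+$, since the first occurrence of such a variable would follow $\mathtt{01}$ and create the factor $\mathtt{0110}$.

So $\sigma(y_i)=(\mathtt{01})^{d_i}$ for some $d_i\ge0$, and the matched factor is $\mathsf{enc}(dv+\sum_i d_ig_i)$. This vector lies in $B'$, because $B'$ is closed under addition. Hence, eight consecutive entries of $\vec n$ form a vector of $B$. The first of them is smaller than the next three, so it begins a configuration. But then the last four entries describe the successor of that configuration, contradicting the definition of $B$. ∎

### 4.2 Combining the Patterns

Let $\alpha_k$ be the pattern that Lemma 3.4 gives for the $\Gamma_k$-network from Example 3.3. It is a $\mathtt 1$-pattern, and it has a variable that occurs only once. Rename variables so that $\alpha_k,\eta_0,\dots,\eta_m$ have none in common.

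For a $\mathtt 1$-pattern $\eta$, let $\eta[x]$ result from replacing each $\mathtt 1$ by the variable $x$. Using new variables $x_0,\dots,x_m,z,z_1,z_2,z_3$, we define
$$\beta(M,k):=z_1\,\mathtt 0\,x_0x_1\cdots x_m\,zz\,\mathtt 0\,z_2\cdot\eta_0[x_0]\,\eta_1[x_1]\cdots\eta_m[x_m]\cdot z_3\,\mathtt 1^5\cdot\alpha_k[x_0].$$

Let $K_M$ be the set of all words $w'\,\mathtt 1^5w''$ such that $w'$ is not aligned, or an error pattern occurs in $w'$ after its second $\mathtt 0$. Each error pattern has at most nine variables. Thus, given these patterns and a word, membership in $K_M$ can be decided by brute force in polynomial time, with an exponent that does not depend on $M$.

**Lemma 4.4.** *Let $\beta:=\beta(M,k)$.*

1. *If $M$ does not halt, then $\mathcal L(\beta)=K_M$.*
2. *If $M$ halts, then an instance $I$ of $\mathsf{CSP}(\Gamma_k)$ is solvable if and only if $\mathtt{010}\,V\,\mathtt 1^5w_I\in\mathcal L(\beta)$.*

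*Proof.* We first show that $K_M\subseteq\mathcal L(\beta)$. Let $w'\,\mathtt 1^5w''$ be as in the definition of $K_M$.

- If $w'$ is not aligned, then it has a factor $\mathtt 0\mathtt 1^{2j}\mathtt 0$. Map $z$ to $\mathtt 1^j$, and erase all $x_i$ and all variables of the $\eta_i$.
- Otherwise, its first two zeros enclose a word $\mathtt 1^{2j+1}$, and some $\eta_i$ with $i\geq1$ occurs after them. Map $z$ to $\mathtt 1^j$ and $x_i$ to $\mathtt 1$, and match this occurrence. For all $i'\ne i$, erase $x_{i'}$ and the variables of $\eta_{i'}$.

In both cases, $z_1,z_2,z_3$ absorb the rest of $w'$. As $x_0$ is erased, $\alpha_k[x_0]$ matches $w''$ through a variable that occurs only once.

*Claim.* If $w\in\mathcal L(\beta)\setminus K_M$, then $w=w'\,\mathtt 1^5w''$, where $w'$ is aligned, $\eta_0$ occurs in $w'$ after its second $\mathtt 0$, and $w''\in\mathcal L(\alpha_k)$.

*Proof of Claim.* Let $w=\sigma(\beta)$, and split $w$ at the terminals $\mathtt 1^5$ of $\beta$. As $w\notin K_M$, the prefix $w'$ is aligned. Hence, $\sigma(x_0\cdots x_m\,zz)$ has odd length, and so some $s:=\sigma(x_i)$ has odd length.

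Since $\eta_i$ contains $\mathtt{111}$, the word $s^3$ is a factor of $w'$ after its second $\mathtt 0$. If $s$ contained $\mathtt 0$, then two zeros would have odd distance. If $s=\mathtt 1^j$ with $j\geq3$, then the error pattern $\mathtt 1^5$ would occur. Thus $s=\mathtt 1$, and $\eta_i$ occurs after the second $\mathtt 0$. This forces $i=0$. Finally, $\sigma(x_0)=\mathtt 1$ gives $w''\in\mathcal L(\alpha_k)$. ■ *(Claim)*

If $M$ does not halt, then Lemma 4.3 shows that no word as in the claim exists. This proves the first part.

If $M$ halts, let $w:=\mathtt{010}\,V\,\mathtt 1^5w_I$. This word contains $\mathtt 1^5$ exactly once, its prefix $\mathtt{010}\,V$ is aligned, and no error pattern occurs in $V$. Hence $w\notin K_M$. By the claim, $w\in\mathcal L(\beta)$ implies $w_I\in\mathcal L(\alpha_k)$.

Conversely, let $w_I\in\mathcal L(\alpha_k)$. Map $x_0$ to $\mathtt 1$, match $\eta_0$ inside $V$, and erase $z$, the other $x_i$, and the variables of the error patterns. This shows that $w\in\mathcal L(\beta)$. The second part now follows from Lemma 3.4. ∎

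### 4.3 Proof of Theorem 4.1

Programs can be effectively translated into two-counter machines [22]. By Kleene's recursion theorem, we can therefore compute from $b\ge0$ and $k\ge2$ a machine $M_{b,k}$ such that
$$M_{b,k}\text{ halts}\iff\mu(\beta_{b,k})\le b,\qquad\text{where }\beta_{b,k}:=\beta(M_{b,k},k).$$
We let the translation add unused states, so that $|\beta_{b,k}|\ge b+k$. This makes both classes below decidable.

**Case 1.** For some $b$, there are infinitely many $k$ with $\mu(\beta_{b,k})\le b$. Let $\mathcal C$ consist of these patterns. Then $\mu$ is bounded on $\mathcal C$.

Given an instance of $k$-Clique, find such a $k'\ge k$, and add $k'-k$ vertices that are adjacent to all others. The machine $M_{b,k'}$ halts, so we can compute its word $V$ in time that depends only on $k$. Lemmas 2.3 and 4.4 give a parameterised reduction to $\mathsf{Match}(\mathcal C)$.

**Case 2.** Otherwise, for every $b$ there is a $k$ with $\mu(\beta_{b,k})>b$. Let $\mathcal C$ consist of all $\beta_{b,k}$ with $\mu(\beta_{b,k})>b$. Then $\mu$ is unbounded on $\mathcal C$.

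None of the associated machines halts, so each pattern in $\mathcal C$ has a language $K_M$. With a fixed naming scheme for the variables, the error patterns can be read off the input pattern. Hence, $\mathsf{Match}(\mathcal C)$ is solvable in polynomial time. ∎

Every pattern is a conjunctive query with one atom. We can thus conclude the following.

**Corollary 4.5.** *Unless FPT = W[1], there is no computable measure on patterns, on FC-CQs, or on FC[REG]-CQs that is bounded on exactly those decidable classes that are tractable. This holds whether "tractable" means polynomial time or fixed-parameter tractable.*

## 5 Eliminating Union

Section 4 simulates a union inside one pattern, at the price of accepting additional words. We now show that regular constraints allow an exact simulation.

In FC[REG], the variable $\mathfrak u$ denotes the input word, and all variables range over its factors. The atoms are equations $x\doteq\alpha$ for patterns $\alpha$, and constraints $x\mathbin{\dot\in}\gamma$ for regular expressions $\gamma$. *Existential positive* formulas use $\land$, $\lor$, and $\exists$. An FC[REG]-CQ uses only $\land$ and $\exists$.

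**Theorem 5.1.** *Given an existential positive FC[REG]-formula, one can construct an equivalent FC[REG]-CQ in polynomial time.*

*Proof.* We begin with three auxiliary queries. All variables that are not arguments are existentially quantified.

**Auxiliary queries.** Let $\mathsf{First}(z,b)$ be the conjunction of
$$z\doteq pt,\qquad p\doteq bp',\qquad p\doteq qr,\qquad s\doteq rt,$$
and the following regular constraints: $b,r,t$ have length at most one, $p$ is empty or has odd length, $p'$ has even length, and $|s|\in\{0,2\}$.

This query holds exactly if $z=b=\varepsilon$, or $b$ is the first letter of $z$. Indeed, $b=\varepsilon$ forces $p=\varepsilon$, then $r=\varepsilon$, and then $t=\varepsilon$. For the converse, choose $r=t=\varepsilon$ if $|z|$ is odd or zero, and otherwise let $rt$ be the last two letters of $z$. We define $\mathsf{Last}(z,b)$ symmetrically.

Let $\mathsf{Split}(z,z_1,z_2)$ be
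$$z\doteq z_1z_2\ \land\ b\doteq b_1b_2\ \land\ b\mathbin{\dot\in}(\varepsilon\lor\Sigma)\ \land\ \mathsf{First}(z_1,b_1)\ \land\ \mathsf{First}(z_2,b_2).$$
It holds exactly if $(z_1,z_2)$ is $(z,\varepsilon)$ or $(\varepsilon,z)$.

Let $\mathsf{In}(x,z)$ be
$$z\doteq z'xz''\ \land\ x\doteq cx'\ \land\ s\doteq xz''\ \land\ s'\doteq z'c\ \land\ \mathsf{First}(s,c)\ \land\ \mathsf{Last}(s',c).$$
If $x=\varepsilon$, then $c=s=s'=\varepsilon$. Hence, this query holds exactly if $x$ is a non-empty factor of $z$, or $x=z=\varepsilon$.

**The translation.** In every equation, replace each terminal by a new variable that is quantified at this atom and constrained to that terminal.

For each subformula $\psi(\vec x)$, we construct a conjunctive query $\hat\psi(z,\vec x)$ without $\mathfrak u$ such that:

- (a) $\hat\psi$ is satisfied by mapping all its variables to $\varepsilon$;
- (b) on every input word $w\ne\varepsilon$, the query $\hat\psi(w,\vec x)$ is equivalent to $\psi(\vec x)$.

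In atoms, we replace $\mathfrak u$ by $z$. Equations need no further change, and neither do constraints that accept $\varepsilon$. Any other constraint $x\mathbin{\dot\in}\gamma$ becomes $x\mathbin{\dot\in}(\gamma\lor\varepsilon)\land\mathsf{In}(x,z)$. Conjunctions and quantifiers are kept. Both properties are immediate in these cases.

A disjunction $\psi_1\lor\psi_2$ with free variables $\vec x$ becomes
$$\mathsf{Split}(z,z_1,z_2)\land\hat\psi_1(z_1,\vec x^{\,1})\land\hat\psi_2(z_2,\vec x^{\,2})\land\bigwedge_{x\in\vec x}\bigl(x\doteq x^1x^2\land x^1\sqsubseteq z_1\land x^2\sqsubseteq z_2\bigr).$$
Here, $z_1,z_2$ and the copies $x^1,x^2$ are new quantified variables, and $x\sqsubseteq z$ abbreviates $\exists p,s\colon z\doteq pxs$.

**Correctness.** Property (a) is preserved. For (b), the query $\mathsf{Split}$ selects one side with $z_i=w$. On the other side, all copies must be empty, and its query holds by (a). On the selected side, the copies equal $\vec x$, and its query expresses $\psi_i(\vec x)$ by (b).

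For the whole formula $\varphi$, the query $\hat\varphi(\mathfrak u,\vec x)$ is thus correct on all non-empty input words, and true on $\varepsilon$. If $\varphi$ is false on $\varepsilon$, we add $\mathfrak u\mathbin{\dot\in}\Sigma^+$.

**Complexity.** On the input word $\varepsilon$ there is only one assignment, so this last test takes polynomial time. Each subformula contributes a number of new atoms that is at most linear in $|\varphi|$. ∎

**Corollary 5.2.** *FC[REG]-CQs and their unions define the same queries. In particular, by [12], FC[REG]-CQs define exactly the languages of core spanners.*

## 6 Conclusions

Unless FPT = W[1], treewidth is the exact boundary of tractability for recursively enumerable hereditary classes of patterns. Any effective criterion that goes beyond it must depend on the terminals, or be destroyed by deleting variable occurrences. For arbitrary classes, no computable measure marks the boundary.

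Three questions remain open.

1. Our results do not classify classes that are closed under changing terminals but are not hereditary.
2. The lower bound in Theorem 3.1 has the exponent $\mathsf{tw}^\delta$, while the upper bound has the exponent $O(\mathsf{tw})$. For binary constraint problems, Marx [21] reduced the corresponding gap to a logarithmic factor.
3. Theorem 4.1 uses erasing substitutions and a binary alphabet. We do not know whether it holds for non-erasing patterns.
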